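# Expected complexity of ordinal direct-search on nonsmooth nonconvex functions

Claude

*Autonomous unpublished manuscript*

**Abstract:** This work shows that a nonsmooth nonconvex function can be brought to approximate stationarity by comparisons alone, at a cost linear in the dimension. It introduces an ordinal directional direct-search (ODDS) algorithm for an $L$-Lipschitz function $f:\mathbb R^n\to\mathbb R$ with initial gap $\Delta$. The blackbox only reports which of two points is better. It may err adversarially, provided that it is right with a fixed probability $\beta>1/2$ whenever the two values are not nearly tied. The analysis adapts the supermartingale argument used by Dzahini for smooth stochastic direct-search. It shows that a $(\delta,\epsilon)$-Goldstein stationary point is found with an expected number of comparisons in
$$\mathcal O\!\left(\frac{nL^2\Delta}{(2\beta-1)^2\,\delta\,\epsilon^{3}}\right).$$
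The previous bound for nonsmooth direct-search is exponential in $n$. The previous bound for comparison feedback is quadratic in $n$ and requires a known noise law from which differences of function values can be recovered. The new bound equals, without logarithmic loss, the Kornowski–Shamir rate for methods that observe function values. With exact comparisons and $\Delta\ge L\delta$, it holds for all $\epsilon$ at once, for an algorithm that knows none of $L$, $\Delta$ and $\epsilon$.

**Keywords:** Blackbox optimization, Direct-search, Comparison oracle, Nonsmooth optimization, Goldstein stationarity, Stochastic processes.

## 1 Introduction

Direct-search methods are derivative-free optimization methods that progress by comparing trial points with one another [13]. In the strict sense of [27], they depend on the objective only through the ranks of its values. Nonsmooth blackboxes are among their main applications, and asymptotic convergence in that setting has been known for two decades [2]. Polynomial complexity bounds on nonconvex problems, however, have relied on smoothness [12, 16, 28].

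This work considers the problem
$$\min_{x\in\mathbb R^n} f(x),\tag{1}$$
where $f$ is Lipschitz continuous, possibly nonsmooth and nonconvex, and accessible only through pairwise comparisons that may be wrong. Let $B(x,\delta)$ denote the closed Euclidean ball and $\partial f$ the Clarke subdifferential [8]. Define
$$\partial_\delta f(x)=\operatorname{conv}\bigcup_{y\in B(x,\delta)}\partial f(y),\qquad \mu_\delta(x)=\min\{\|g\|:g\in\partial_\delta f(x)\}.$$
A point $x$ is *$(\delta,\epsilon)$-stationary* if $\mu_\delta(x)\le\epsilon$. This notion goes back to Goldstein [15] and has been the standard target for such functions since [31]. Below, $L$ is the Lipschitz constant and $\Delta$ the initial gap.

When function values are observed, Lin et al. [19] obtained the first polynomial zeroth-order bound. Kornowski and Shamir [18] improved it to $\mathcal O(nL^2\Delta\delta^{-1}\epsilon^{-3})$ evaluations. Both methods use the magnitude of finite differences. Both are also randomized, which is unavoidable because deterministic methods need exponentially many queries [11, 17].

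Two recent works are closest to the present one. Palmieri et al. [22] extended the supermartingale analysis of direct-search to nonsmooth functions. Their method uses function estimates and tests $\mathcal O(\epsilon^{1-n}\max\{\delta^{-p},\epsilon^{-p/(p-1)}\})$ points in expectation, with $p\in(1,2]$. The exponential factor is the cost of hitting a narrow cone of descent directions by uniform sampling. Chayti et al. [6] treated comparisons whose outcome has a probability that is a *known* function, or link, of $f(y')-f(y)$. They invert the link to estimate this difference and obtain $\mathcal O(n^2L^2\Delta\delta^{-1}\epsilon^{-3})$ comparisons. As they point out, this approach does not apply to exact comparisons, whose signs carry no magnitudes. Other analyses of comparison-based methods assume smoothness, convexity or regularity of the level sets [3, 7, 24, 25, 29]. It has thus remained open whether ordinal information suffices to reach stationarity on all Lipschitz functions at the rate of [18], or indeed at any polynomial rate.

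This work answers the question affirmatively in Theorems 2 and 3. Its starting point is Dzahini's analysis of smooth stochastic direct-search [12], which builds on [4]. That analysis rests on two facts: a successful iteration decreases $f$, and away from stationarity an iteration tends to succeed once an adaptive parameter has crossed an unknown threshold. A function coupling $f$ with that parameter then decreases in expectation, although the information is good only with a fixed probability. This bounds an expected stopping time.

Neither fact is readily available for Problem (1). A sufficient decrease condition cannot be tested by comparisons, and a positive spanning set need not contain a descent direction. Both facts are recovered here from one identity (Lemma 3), which concerns the comparison of two random points drawn around a ray. When the direction of the ray is learned from such comparisons, the identity forces the values around the ray to be spread out, and to lie below the current level about half of the time. Consequently, *finding a third point ranked between the old record and the new one serves as a sufficient decrease test*, and this test is passed frequently.

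Several tools are borrowed. Learning a direction by online gradient steps [33] is the idea of Cutkosky et al. [10], and exponentially distributed step lengths were used for that purpose in [32]. Those works need unbiased gradient estimates, which comparisons do not provide. Gaussian smoothing is taken from [21], and the use of concentration to keep the dependence on $n$ linear from [18]. Multiplying a random direction by the outcome of a comparison appears in [24], and biasing a random search by past outcomes in [26]. Smaller borrowings are credited where they occur.

Section 2 describes the algorithm and the requirements on the comparisons. Section 3 bounds the stopping time of an abstract process. Section 4 shows that ODDS generates such a process and derives the complexity results.

## 2 The ODDS method and probabilistic comparisons

The only requirement on the objective is the following.

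**Assumption 1.** The function $f$ is $L$-Lipschitz on $\mathbb R^n$ and bounded from below by $f_{\min}$. Set $\Delta=f(x^0)-f_{\min}$.

### 2.1 The ordinal directional direct-search algorithm

Iteration $k$ explores the ball $B(x^k,\delta)$ with a number of comparisons proportional to an *effort parameter* $q_k$. This parameter plays the role of the step size in [12]. It grows when successes are rare and shrinks when they are frequent.

Within an iteration, the algorithm maintains a *center* $x$, a *direction* $w$ in the unit ball, and a *record* $b$, which becomes the next iterate. It uses a step length $D$ and a sampling radius $\sigma$.

**Definition 1.** An *$(x,w)$-trial point* is a random point $x+DSw+\sigma U$, where $S$ is exponential with mean one and $U\sim\mathcal N(0,I_n)$ is independent of $S$. The point $x+DSw$ is its *foot*.

The blackbox is accessed through two subroutines, specified in Section 2.2. The first, $\operatorname{Sign}(y,y')$, estimates the sign of $f(y')-f(y)$. The second is a test, written $y\prec y'$, of whether $f(y)<f(y')$. With exact comparisons, each may be thought of as a single comparison. The projection onto the unit ball is denoted by $\Pi$.

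---

**Algorithm 1: ODDS**

**[0] Initialization.** Choose $x^0\in\mathbb R^n$, $\delta>0$ and $q_{\min}\ge10^4n$. Set $q_0=q_{\min}$ and $k=0$.

**[1] Scales.** Set
$$R=R_k=\lceil\sqrt{q_k}\,\rceil,\quad D=\frac{\delta}{5R},\quad \gamma=\frac{100\sqrt n}{R},\quad \sigma=\gamma D,\quad \eta=\frac1{R\sqrt n}.$$
Set $x\leftarrow x^k$, $b\leftarrow x^k$ and $w\leftarrow0$. For each round $r=1,\dots,R$, perform [2] and then [3].

**[2] Search.** For $j=1,\dots,R$:

- Store $w_{r,j}\leftarrow w$. Draw independent $(x,w)$-trial points $y=x+DSw+\sigma U$ and $y'$.
- Set $\xi\leftarrow\operatorname{Sign}(y,y')$ if both points lie in $B(x^k,\delta)$, and $\xi\leftarrow0$ otherwise.
- Set $w\leftarrow\Pi(w+\eta\,\xi\,U)$.

**[3] Poll.** Draw $J$ uniformly in $\{1,\dots,R\}$. Draw independent $(x,w_{r,J})$-trial points $y$ and $y'$, and let $c'=x+DS'w_{r,J}$ be the foot of $y'$. Draw $z\sim\mathcal N(x,\sigma^2I_n)$.

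If one of $y,y',z$ lies outside $B(x^k,\delta)$, the poll is *void* and changes nothing. Otherwise run the three tests $y'\prec y$, $\ y\prec b$ and $y'\prec z$.

- **Success.** If the first two tests are positive, set $b\leftarrow y'$ and $x\leftarrow c'$.
- **Failure.** Otherwise keep $b$, and set $x\leftarrow c'$ if the third test is positive.

**[4] Update.** Let $s_k$ be the number of successes divided by $R$. Set
$$x^{k+1}=b,\qquad q_{k+1}=\max\left\{q_{\min},\ \tfrac{81}{80}\left(1-\tfrac{s_k}2\right)q_k\right\}.$$
Increase $k$ by one and go to [1].

---

No attempt is made to optimize the numerical constants, here or below.

### 2.2 Probabilistic comparisons

A call of the blackbox on a pair $(y,y')$ returns an element of $\{-1,1\}$. It is *correct* if it equals the sign of $f(y')-f(y)$. Each random number drawn by the algorithm is independent of everything that precedes it. Let $\mathcal F_k$ be the $\sigma$-field of all that happens before iteration $k$. The random iterate is written $X^k$, and its realization $x^k$.

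**Definition 2.** Let $\varepsilon_f\ge0$ and $\rho_k=n\delta/R_k^3$. A pair submitted during iteration $k$ is *resolved* if $|f(y)-f(y')|>\varepsilon_f\rho_k$. The comparisons are *$\beta$-probabilistically $\varepsilon_f$-accurate* if every call on a resolved pair is correct with probability at least $\beta$, conditionally on everything that precedes the answer.

**Assumption 2.** The comparisons are $\beta$-probabilistically $\varepsilon_f$-accurate for some $\varepsilon_f\ge0$ and some known $\beta\in(1/2,1]$.

Exact comparisons correspond to $\beta=1$ and $\varepsilon_f=0$. Independent errors [14] are covered, as are errors that depend on the pair and on the history. Nothing is assumed about unresolved pairs.

Function estimates in the style of [12] are also covered. If two estimates are both within $\varepsilon_f\rho_k/2$ of the true values with conditional probability at least $\beta$, then the sign of their difference satisfies Assumption 2. No condition on their bias or variance is needed.

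Let $h=\lceil8/(2\beta-1)^2\rceil$. The test $y\prec y'$ makes $Rh$ calls on $(y,y')$ and is positive if the answers have a positive sum.

Long majority votes are affordable in the Poll, but they would cost a logarithmic factor in the Search. The subroutine $\operatorname{Sign}(y,y')$ therefore uses a randomized telescoping sum, a device from [23] that is also discussed in [6]. Set $m=\lceil\log_2(1/\gamma)\rceil+2$ and $M_0=0$. For $j=1,\dots,m$, it does the following.

1. Make $h$ new calls on $(y,y')$.
2. Set $M_j=1$ if the $jh$ answers so far have a positive sum, and $M_j=-1$ otherwise.
3. Toss a fair coin. On heads, stop and return $\xi=2^j(M_j-M_{j-1})$.

If all $m$ tosses are tails, it returns $\xi=0$.

**Lemma 1.** *Let Assumption 2 hold. Conditionally on the past and on the submitted pair, the following hold.*

*(i) $\operatorname{Sign}$ makes at most $2h$ calls in expectation, and its output satisfies $|\mathbb E\xi|\le1$ and $\mathbb E\xi^2\le64/\gamma$.*

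*(ii) If the pair is resolved, then*
$$\big|\mathbb E\xi-\operatorname{sign}(f(y')-f(y))\big|\le\gamma/1000\quad\text{and}\quad\mathbb E\xi^2\le3.$$
*Moreover, the test $y\prec y'$ is then wrong with probability at most $e^{-4R}$, and with probability zero if $\beta=1$.*

*Proof.* Let $A_j$ be the event that stage $j$ is reached. Then $\mathbb P(A_j)=2^{1-j}$, which gives the bound on the number of calls. Each toss is independent of the answers before it, so $\mathbb E(M_{j-1}\mid A_j)=\mathbb E(M_{j-1}\mid A_{j-1})$ for $j\ge2$. Hence
$$\mathbb E\xi=\sum_{j=1}^m\mathbb E(M_j-M_{j-1}\mid A_j)=\mathbb E(M_m\mid A_m),\qquad \mathbb E\xi^2=\sum_{j=1}^m2^j\,\mathbb E\big((M_j-M_{j-1})^2\mid A_j\big).$$
Since $2^m\le8/\gamma$, this proves (i).

Now let the pair be resolved, and put $t=2\beta-1$. Let $O_i=1$ if the $i$th answer is correct and $O_i=-1$ otherwise. Hoeffding's lemma [5] gives $\mathbb E(e^{-tO_i}\mid\text{past})\le e^{-t^2/2}$. A majority of $jh$ answers is therefore wrong with probability at most $e^{-jht^2/2}\le e^{-4j}$. This proves the claim on the test.

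The same bound holds for $M_{j}$ conditionally on $A_{j'}$ for any $j'\ge j$, because conditioning on the fair tosses does not change the conditional laws of the answers. It follows that the bias of $\xi$ is at most $2e^{-4m}\le2e^{-8}\gamma\le\gamma/1000$, and that
$$\mathbb E\xi^2\le2+\sum_{j\ge2}2^j\cdot8e^{-4(j-1)}\le3.\qquad∎$$

## 3 A supermartingale with adaptive effort

This section isolates the probabilistic argument. It follows the pattern of [4, 12], with a decreasing potential and a parameter that drifts toward a threshold. Here the cost of an iteration depends on that parameter, so the total cost must be bounded together with the stopping time.

Let $V_k\ge0$ and $u_k>0$ be integrable and adapted to a filtration $\{\mathcal F_k\}$, with $V_0$ and $u_0$ deterministic. Let $s_k\in[0,1]$ be $\mathcal F_{k+1}$-measurable, write $\hat s_k=\mathbb E(s_k\mid\mathcal F_k)$, and let $T$ be a stopping time.

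**Assumption 3.** The following hold for every $k$.

(i) $u_{k+1}=\max\{u_{\min},\frac{81}{80}(1-\frac{s_k}{2})u_k\}$, where $0<u_{\min}\le\min\{u_0,1/4\}$.

(ii) On $\{T>k\}$, $\ \mathbb E(V_k-V_{k+1}\mid\mathcal F_k)\ge3\hat s_k-10^{-3}$.

(iii) On $\{T>k\}\cap\{u_k\ge1/2\}$, $\ \hat s_k\ge1/20$.

Condition (ii) says that successes produce decrease. Condition (iii) says that enough effort produces successes.

**Theorem 1.** *Let Assumption 3 hold, and define $\Phi_k=V_k+u_k+\ln_+(1/u_k)$, where $\ln_+=\max\{\ln,0\}$. Then*
$$\mathbb E\Big(\sum_{k<T}\max\{1,u_k\}\Big)\le200\,\Phi_0 .$$

*Proof.* The goal is to show that on $\{T>k\}$,
$$\mathbb E(\Phi_{k+1}-\Phi_k\mid\mathcal F_k)\le-\tfrac1{200}\max\{1,u_k\}.\tag{2}$$
Since $-\ln(1-s/2)\le s$ on $[0,1]$ and $\ln\frac{81}{80}\ge\frac1{81}$, condition (i) gives
$$\ln(u_k/u_{k+1})\le s_k-\tfrac1{81}.\tag{3}$$

**Case 1 (Low effort, $u_k<1/2$).** Since $u_k\ge u_{\min}$, one has $u_{k+1}\le\frac{81}{80}u_k<1$ and $u_{k+1}-u_k\le\frac1{160}$. By (ii) and (3), the left-hand side of (2) is at most
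$$-3\hat s_k+10^{-3}+\tfrac1{160}+\hat s_k-\tfrac1{81}\le-\tfrac1{200}.$$

**Case 2 (High effort, $u_k\ge1/2$).** The maximum in (i) is attained by its second argument. By (iii),
$$\mathbb E(u_{k+1}\mid\mathcal F_k)\le\tfrac{81}{80}\cdot\tfrac{39}{40}u_k\le\tfrac{79}{80}u_k.$$
By (3), the term $\ln_+(1/u_k)$ increases by at most $s_k$. The left-hand side of (2) is thus at most $-2\hat s_k+10^{-3}-u_k/80\le-u_k/80$, which implies (2).

To conclude, multiply (2) by $\mathbf 1_{\{T>k\}}$, take expectations and sum over $k<N$. The left-hand side becomes $\mathbb E\Phi_{\min\{T,N\}}-\Phi_0\ge-\Phi_0$. Letting $N\to\infty$ gives the result by monotone convergence. ∎

## 4 Convergence rate analysis

This section verifies Assumption 3 for Algorithm 1. Assumptions 1 and 2 are in force throughout. An accuracy $\epsilon\in(0,L]$ is called *admissible* if
$$\epsilon\ge10^7\varepsilon_f,\qquad\text{and either }\ \beta=1\ \text{ or }\ q_{\min}\ge\big(\ln(L/\epsilon)\big)^2.\tag{4}$$
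With exact comparisons, every $\epsilon\in(0,L]$ is admissible. For any $\beta$, the second condition is automatic when $\epsilon\ge Le^{-100\sqrt n}$.

### 4.1 Analysis of the stochastic process generated by ODDS

Fix an admissible $\epsilon$ and an iteration $k$. All probabilities in this subsection are conditional on $\mathcal F_k$. The only properties of $q_k$ that are used are that $R\ge100\sqrt n$, and that $Le^{-R}\le\epsilon$ when $\beta<1$. In particular, $100/R\le\gamma\le1$.

Define two scales of function values,
$$\lambda=10^{-6}\epsilon D\qquad\text{and}\qquad\tau=10^{-4}\gamma^2\lambda .$$
They satisfy
$$R\lambda=2\cdot10^{-7}\epsilon\delta,\qquad \tau\le10^{-4}\lambda,\qquad\tau=2\cdot10^{-7}\epsilon\rho_k>\varepsilon_f\rho_k.\tag{5}$$
Every pair whose values differ by at least $\tau$ is therefore resolved.

Let $\mathcal E_r$ be the event that some test of poll $r$ is wrong on such a pair. Outside $\mathcal E_r$, a positive test $y_1\prec y_2$ implies $f(y_1)<f(y_2)+\tau$, and a negative one implies $f(y_2)<f(y_1)+\tau$. By Lemma 1, the probability of $\mathcal E_r$, given the past and the draws of the poll, is at most $\alpha$. Here $\alpha=3e^{-4R}$ if $\beta<1$, and $\alpha=0$ if $\beta=1$. Since $R\ge100$,
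$$\alpha\le\gamma,\qquad6e^{-R}+\alpha\le10^{-4},\qquad3L\delta\alpha\le10^{-4}\lambda.\tag{6}$$

The points drawn by the algorithm rarely leave the ball. Each lies within distance $D(\Sigma+\|U\|)$ of $x^k$, where $U$ is its Gaussian vector. The variable $\Sigma$ is a sum of at most $R$ independent exponential variables, namely the point's own and the $S'$ of the earlier polls. Markov's inequality gives
$$\mathbb P(\Sigma>4R)\le2^Re^{-2R}\le e^{-R},\qquad\mathbb P(\|U\|>R)\le2^{n/2}e^{-R^2/4}\le e^{-R}.$$
Since $5RD=\delta$,
$$\text{each drawn point lies outside }B(x^k,\delta)\text{ with probability at most }2e^{-R}.\tag{7}$$

From now until the end of this subsection, suppose that $\mu_\delta(x^k)>\epsilon$. The first step replaces $f$ by a function that decreases in one fixed direction on the whole space. The construction is a variant of McShane's extension [20].

**Lemma 2.** *There exist a unit vector $v$ and an $L$-Lipschitz function $F:\mathbb R^n\to\mathbb R$ such that $F=f$ on $B(x^k,\delta)$ and*
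$$F(y+tv)\le F(y)-t\epsilon\qquad\text{for all }y\in\mathbb R^n\text{ and }t\ge0.$$

*Proof.* The set $\mathcal K=\partial_\delta f(x^k)$ is compact, convex and contained in $B(0,L)$. Let $g_*$ be its element of least norm, and set $v=-g_*/\|g_*\|$. The support function $\kappa(u)=\max_{g\in\mathcal K}g^\top u$ is sublinear. It satisfies $\kappa(u)\le L\|u\|$ and $\kappa(v)=-\|g_*\|<-\epsilon$.

By Lebourg's mean value theorem [8, Theorem 2.3.7], $f(y)-f(z)=g^\top(y-z)$ for some Clarke subgradient $g$ at a point of the segment $[z,y]$. Hence $f(y)\le f(z)+\kappa(y-z)$ for $y,z\in B(x^k,\delta)$. The function
$$F(y)=\min_{z\in B(x^k,\delta)}\{f(z)+\kappa(y-z)\}$$
thus agrees with $f$ on the ball. Sublinearity gives $F(y+u)\le F(y)+\kappa(u)$ for all $y$ and $u$, and both remaining properties follow. ∎

Let $F_\sigma(x)=\mathbb EF(x+\sigma U)$. The Gaussian Poincaré inequality [5] bounds the variance of $F(x+\sigma U)$ by $\sigma^2L^2$. Thus
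$$\mathbb E|F(x+\sigma U)-F_\sigma(x)|\le\sigma L\qquad\text{for all }x.\tag{8}$$

Let $\varphi(t)=\max\{-1,\min\{1,t/\tau\}\}$ be a continuous version of the sign. For a fixed pair $(x,w)$, take independent $(x,w)$-trial points $Y=x+DSw+\sigma U$ and $Y'$, and an independent $Z\sim\mathcal N(x,\sigma^2I_n)$. With $W=F(Y')-F(Y)$, define the following functions of $(x,w)$:
$$G=\mathbb E\big(\varphi(W)U\big),\qquad a=\mathbb E\,\varphi\big(F(Z)-F(Y)\big),$$
$$\pi=\mathbb P(|W|<\tau),\qquad\omega=\mathbb P(|W|\le4\lambda),\qquad d=\mathbb P\big(F(Y)<F_\sigma(x)-2\lambda\big).$$
The vector $G$ is the idealized mean update of the direction. The number $a$ is the advantage of a trial point over a point drawn near the center. The numbers $\pi$ and $\omega$ are probabilities of near ties, and $d$ is the probability of a substantial descent.

The next result is the key to the analysis. It shows that the update can have a small component along the unknown direction $v$ only if near ties are rare, while its component along $w$ never exceeds $\gamma$.

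**Lemma 3.** *For every $(x,w)$,*
$$G^\top w=\gamma\,a\qquad\text{and}\qquad G^\top v\ge\frac{\sigma\epsilon}{\tau}\,\pi .$$

*Proof.* Define $H(y)=\mathbb E\varphi(F(Y')-F(y))$ and $H_\sigma(y)=\mathbb EH(y+\sigma U)$. Since $H$ is bounded, $H_\sigma$ is smooth, with bounded gradient $\nabla H_\sigma(y)=\sigma^{-1}\mathbb E(H(y+\sigma U)U)$. Therefore
$$G=\sigma\,\mathbb E\,\nabla H_\sigma(x+DSw).\tag{9}$$

Put $\theta(s)=H_\sigma(x+Dsw)$. By (9) and integration by parts against the density $e^{-s}$,
$$G^\top w=\gamma\,\mathbb E\theta'(S)=\gamma\big(\mathbb E\theta(S)-\theta(0)\big).$$
Now $\mathbb E\theta(S)=\mathbb E\varphi(W)=0$, because $W$ is symmetric and $\varphi$ is odd. Also $\theta(0)=\mathbb E\varphi(F(Y')-F(Z))=-a$. This proves the identity.

For the inequality, (9) and Lemma 2 give
$$G^\top v=\sigma\lim_{t\searrow0}\frac{\mathbb E\big(H(Y+tv)-H(Y)\big)}{t}\ge\sigma\liminf_{t\searrow0}\,\mathbb E\,\frac{\varphi(W+t\epsilon)-\varphi(W)}t .$$
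The last quotient is nonnegative and tends to $\epsilon/\tau$ on $\{|W|<\tau\}$. Fatou's lemma completes the proof. ∎

Let $x_r$ and $b_r$ be the center and the record at the start of round $r$, and let $x_{R+1}$ and $b_{R+1}$ be their final values. For a function $\psi$ of $(x,w)$, write
$$\bar\psi=\frac1{R^2}\sum_{r=1}^R\sum_{j=1}^R\mathbb E\,\psi(x_r,w_{r,j}).$$
This is the average of $\psi$ over the Search steps. Since $J$ is uniform and independent of the past, it is also the average of $\psi$ over the $R$ polls. Within a given Search step or poll, $W$ stands for $F(y')-F(y)$.

**Lemma 4.** *One has $\bar a\ge-1/10$ and $\bar\omega\le10^{-4}$.*

*Proof.* Number the Search steps by $t=1,\dots,R^2$. Since $\Pi$ is nonexpansive and $\Pi v=v$,
$$\|w_{t+1}-v\|^2\le\|w_t-v\|^2-2\eta\,\xi_tU_t^\top(v-w_t)+\eta^2\xi_t^2\|U_t\|^2 .$$
Summing over $t$, with $w_1=0$, gives the usual regret inequality [33]:
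$$\frac1{R^2}\sum_t\mathbb E\big(\xi_tU_t^\top(v-w_t)\big)\le\frac1{2\eta R^2}+\frac1{R^2}\sum_t\frac\eta2\,\mathbb E\big(\xi_t^2\|U_t\|^2\big).\tag{10}$$

Consider step $t$, and let $a_t$ and $\pi_t$ be the expectations of $a$ and $\pi$ at that step. Let $\mathcal N_t=\{|W|<\tau\}$, which has probability $\pi_t$. Let $\mathcal O_t$ be the event that $y$ or $y'$ leaves the ball, which has probability at most $4e^{-R}$ by (7).

By Lemma 1, the mean of $\xi_t$ given the past and the draws differs from $\varphi(W)$ by at most $\gamma/1000$ outside $\mathcal N_t\cup\mathcal O_t$. It differs by at most $2$ in any case. Moreover, $U_t$ is independent of $w_t$, so $\mathbb E(U_t^\top(v-w_t))^2\le4$. The Cauchy–Schwarz inequality and Lemma 3 yield
$$\mathbb E\big(\xi_tU_t^\top(v-w_t)\big)\ge\frac{\sigma\epsilon}\tau\pi_t-\gamma a_t-\frac{2\gamma}{1000}-4\sqrt{\pi_t}-8e^{-R/2},\tag{11}$$
where $8e^{-R/2}\le\gamma/1000$.

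For the right-hand side of (10), recall that $\xi_t=0$ on $\mathcal O_t$, that $\mathbb E\|U_t\|^4\le3n^2$, and that $\eta n=\gamma/100$. Lemma 1 and the Cauchy–Schwarz inequality give
$$\frac\eta2\,\mathbb E\big(\xi_t^2\|U_t\|^2\big)\le\frac\eta2\Big(3n+\frac{64}\gamma\sqrt3\,n\sqrt{\pi_t}\Big)\le\frac{3\gamma}{200}+\sqrt{\pi_t}.\tag{12}$$
Also $1/(2\eta R^2)=\gamma/200$. Inserting (11) and (12) into (10), and using the concavity of the square root, leads to
$$\frac{\sigma\epsilon}\tau\bar\pi-\gamma\bar a\le0.023\,\gamma+5\sqrt{\bar\pi}\le0.023\,\gamma+\frac{\sigma\epsilon}{2\tau}\bar\pi+\frac{25\,\tau}{2\sigma\epsilon}.$$
Since $\tau/(\sigma\epsilon)=10^{-10}\gamma$ and $\sigma=\gamma D$, division by $\gamma$ gives
$$\frac{\epsilon D}{2\tau}\,\bar\pi\le\bar a+\frac1{10}.\tag{13}$$
As $\bar\pi\ge0$, the first claim follows. As $\bar a\le1$, inequality (13) also gives $\bar\pi\le2.2\,\tau/(\epsilon D)$.

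It remains to pass from $\pi$ to $\omega$, by a weak form of an inequality in [1]. Fix $(x,w)$ and let $p_i=\mathbb P\big(F(Y)\in[i\tau,(i+1)\tau)\big)$ for $i\in\mathbb Z$. For every integer $l$, one has $\sum_ip_ip_{i+l}\le\sum_ip_i^2\le\pi$. If $|W|\le4\lambda$, the intervals containing $F(Y)$ and $F(Y')$ have indices at most $\lceil4\lambda/\tau\rceil$ apart. Hence
$$\omega\le\big(2\lceil4\lambda/\tau\rceil+1\big)\pi\le9\lambda\pi/\tau .$$
Therefore $\bar\omega\le9\cdot2.2\,\lambda/(\epsilon D)\le10^{-4}$. ∎

The next lemma replaces the sufficient decrease condition of [12]. It holds at every level of effort.

**Lemma 5.** *The iteration satisfies*
$$\mathbb E\big(f(x^k)-f(X^{k+1})\big)\ge R\lambda\big(3\,\mathbb Es_k-10^{-3}\big).$$
*Without the hypothesis $\mu_\delta(x^k)>\epsilon$, the left-hand side is still at least $-10^{-3}R\lambda$.*

*Proof.* The record changes only at a success, and then $b_{r+1}=y'$. On $\mathcal E_r$, the change in its value is at most $2L\delta$, because both records lie in the ball.

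At a success outside $\mathcal E_r$, one has $f(y)<f(b_r)+\tau$ and $W=f(y')-f(y)<\tau$. Hence $f(b_r)-f(b_{r+1})\ge-2\tau\ge-2\lambda$. If in addition $|W|>4\lambda$, then $W<-4\lambda$, and so $f(b_r)-f(b_{r+1})\ge3\lambda$.

Since $3\lambda\le L\delta$, all cases are summarized by
$$f(b_r)-f(b_{r+1})\ge3\lambda\,\mathbf 1_{\{\text{success}\}}-5\lambda\,\mathbf 1_{\{|W|\le4\lambda\}}-3L\delta\,\mathbf 1_{\mathcal E_r}.$$
Sum over $r$ and take expectations. By Lemma 4 and (6), the negative terms contribute at most $6\cdot10^{-4}R\lambda$ in absolute value. This proves the first claim.

The bound $f(b_r)-f(b_{r+1})\ge-2\tau-2L\delta\,\mathbf 1_{\mathcal E_r}$ does not involve $F$. Together with (5) and (6), it proves the second claim. ∎

In [12], good estimates and a small step size force a success at a nonstationary point. The counterpart here is that a large effort forces a constant fraction of the polls to succeed.

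**Lemma 6.** *If $R\ge10^{10}\sqrt n\,L/\epsilon$, then $\mathbb Es_k\ge1/20$.*

*Proof.* The hypothesis means that $\sigma L\le\lambda/100$.

**Step 1 (Substantial descents are frequent).** Fix $(x,w)$. Since $\varphi(t)\le2\cdot\mathbf 1_{\{t>-\tau\}}-1$,
$$\frac{1+a}2\le\mathbb P\big(F(Y)<F(Z)+\tau\big).$$
The event on the right implies at least one of
$$F(Y)<F_\sigma(x)-2\lambda,\qquad|F(Y)-F_\sigma(x)|\le2\lambda,\qquad F(Z)>F_\sigma(x)+\lambda .$$
The first has probability $d$. The second has probability at most $\sqrt\omega$, because $|W|\le4\lambda$ when it holds for both $Y$ and $Y'$. The third has probability at most $1/100$ by (8). Averaging and using Lemma 4 gives
$$\bar d\ge0.45-0.01-0.01=0.43.\tag{14}$$

**Step 2 (The center keeps up with the record).** Define the lag $\ell_r=\max\{0,F_\sigma(x_r)-f(b_r)\}$. Initially, $\ell_1\le\sigma L\sqrt n\le10^{-4}R\lambda$. For poll $r$, set
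$$\zeta'=|F(y')-F_\sigma(c')|,\qquad\zeta''=|F(z)-F_\sigma(x_r)|,\qquad I_r=\mathbf 1_{\{\ell_r>\lambda,\ F(y')<F_\sigma(x_r)-2\lambda\}}.$$
The claim is that
$$\ell_{r+1}-\ell_r\le-\lambda I_r+\tau+\zeta'+\zeta''+\lambda\,\mathbf 1_{\{\text{void}\}\cup\mathcal E_r}+LDS'\,\mathbf 1_{\mathcal E_r}.\tag{15}$$
There are five cases.

(i) *Void poll.* The lag is unchanged, and the right-hand side of (15) is nonnegative.

(ii) *Success.* Then $\ell_{r+1}\le\zeta'$, while $\ell_r\ge\lambda I_r$.

(iii) *Failure on $\mathcal E_r$.* The record is unchanged and the center moves by at most $DS'$. Hence $\ell_{r+1}-\ell_r\le LDS'$.

(iv) *Failure outside $\mathcal E_r$, and the center moves.* Then $F(y')<F(z)+\tau$, so $F_\sigma(c')\le F_\sigma(x_r)+\tau+\zeta'+\zeta''$. This gives (15) when $I_r=0$. When $I_r=1$, one has $F_\sigma(c')\le F_\sigma(x_r)-2\lambda+\zeta'$, so that
$$\ell_{r+1}\le\max\{0,\ell_r-2\lambda+\zeta'\}\le\ell_r-\lambda+\zeta'.$$

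(v) *Failure outside $\mathcal E_r$, and the center stays.* The lag is unchanged. If $I_r=1$, then $F(z)<F(y')+\tau<F_\sigma(x_r)-\lambda$, so $\zeta''>\lambda$.

This proves (15). By (8), both $\mathbb E\zeta'$ and $\mathbb E\zeta''$ are at most $\lambda/100$. By (6), $\mathbb E(LDS'\mathbf 1_{\mathcal E_r})\le LD\alpha\le\sigma L\le\lambda/100$. By (6) and (7), the event $\{\text{void}\}\cup\mathcal E_r$ has probability at most $10^{-4}$. Summing (15) over $r$ and using $\ell_{R+1}\ge0$ gives
$$\frac1R\sum_{r=1}^R\mathbb EI_r\le0.03+3\cdot10^{-4}\le0.04.\tag{16}$$

**Step 3 (Two substantial descents make a success).** Let $d_r$ and $\omega_r$ be the values of $d$ and $\omega$ at $(x_r,w_{r,J})$. Then $\mathbb EI_r=\mathbb E(d_r\mathbf 1_{\{\ell_r>\lambda\}})$, so (14) and (16) give
$$\frac1R\sum_{r=1}^R\mathbb E\big(d_r\mathbf 1_{\{\ell_r\le\lambda\}}\big)\ge0.39.\tag{17}$$

Condition on the history up to and including the draw of $J$, and suppose that $\ell_r\le\lambda$. Consider the event that $F(y)$ and $F(y')$ are both below $F_\sigma(x_r)-2\lambda$ and that $W<-4\lambda$. By the symmetry between $y$ and $y'$, it has probability at least $(d_r^2-\omega_r)/2$.

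On this event, $F(y')<F(y)-\tau$ and $F(y)<f(b_r)-\tau$. The poll therefore succeeds, unless it is void or $\mathcal E_r$ occurs. By Jensen's inequality, (17) and Lemma 4,
$$\mathbb Es_k\ge\tfrac12\big(0.39^2-10^{-4}\big)-10^{-4}\ge\tfrac1{20}.\qquad∎$$

### 4.2 Complexity results and optimality conditions

The main result bounds the expected work done before a stationary iterate is reached.

**Theorem 2.** *Let Assumptions 1 and 2 hold, and let $\epsilon$ be admissible. Define*
$$T_\epsilon=\inf\{k\in\mathbb N:\mu_\delta(X^k)\le\epsilon\},$$
*and let $N_\epsilon$ be the number of blackbox calls made by Algorithm 1 before iteration $T_\epsilon$. There is an absolute constant $C$ such that*
$$\mathbb E(T_\epsilon)\le C\left(\frac\Delta{\delta\epsilon}+\ln\frac{2L}\epsilon\right),\qquad\mathbb E(N_\epsilon)\le\frac C{(2\beta-1)^2}\left(\frac{nL^2}{\epsilon^2}+q_{\min}\right)\left(\frac\Delta{\delta\epsilon}+\ln\frac{2L}\epsilon\right).$$
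*In particular, if $\Delta\ge L\delta$ and $q_{\min}=\mathcal O(nL^2/\epsilon^2)$, for instance $q_{\min}=10^4n$, then*
$$\mathbb E(N_\epsilon)=\mathcal O\!\left(\frac{nL^2\Delta}{(2\beta-1)^2\,\delta\,\epsilon^3}\right).$$

*Proof.* Set $q_*=\max\{2\cdot10^{20}nL^2/\epsilon^2,\ 4q_{\min}\}$, and define
$$u_k=\frac{q_k}{q_*},\qquad V_k=\frac{f(X^k)-f_{\min}}{2\cdot10^{-7}\epsilon\delta}.$$
For each $k$ these variables are bounded, hence integrable.

Assumption 3-(i) holds by step [4], with $u_{\min}=u_0\le1/4$. On $\{T_\epsilon>k\}$, Assumption 3-(ii) follows from Lemma 5 and (5). If moreover $u_k\ge1/2$, then $R_k\ge10^{10}\sqrt nL/\epsilon$, so Assumption 3-(iii) follows from Lemma 6. Theorem 1 therefore gives
$$\mathbb E(T_\epsilon)\le200\,\Phi_0\qquad\text{and}\qquad\mathbb E\Big(\sum_{k<T_\epsilon}q_k\Big)\le200\,q_*\Phi_0,$$
where
$$\Phi_0\le5\cdot10^6\frac{\Delta}{\delta\epsilon}+\frac14+\ln\Big(2\cdot10^{16}\frac{L^2}{\epsilon^2}\Big).$$

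Given $\mathcal F_k$, the Search steps of iteration $k$ make at most $2hR_k^2$ calls in expectation, and its polls make at most $3hR_k^2$. The total is at most $6hq_k\le54\,q_k/(2\beta-1)^2$. Since $\{T_\epsilon>k\}\in\mathcal F_k$, the bound on $\mathbb E(N_\epsilon)$ follows.

The last claim follows from $\ln(2L/\epsilon)\le L/\epsilon\le\Delta/(\delta\epsilon)$. ∎

As in [12, 22], Theorem 2 concerns the first stationary iterate. When the problem constants are known, a stationary point can also be returned, and the additive logarithm disappears. Only the case $\Delta>\delta\epsilon$ is of interest. Otherwise $x^0$ is stationary, since a step of length $\delta$ along the vector $v$ of Lemma 2 would decrease $f$ by more than $\Delta$.

**Theorem 3.** *Let Assumptions 1 and 2 hold. Let $\epsilon\in(0,L]$ satisfy $\epsilon\ge10^7\varepsilon_f$, and suppose that $\Delta>\delta\epsilon$. Run Algorithm 1 with the effort frozen at $q_k=10^{20}nL^2/\epsilon^2$, for $K=\lceil10^{10}\Delta/(\delta\epsilon)\rceil$ iterations. Return one of $X^0,\dots,X^{K-1}$, chosen uniformly at random.*

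*The returned point is $(\delta,\epsilon)$-stationary with probability at least $0.99$. The expected number of blackbox calls is in $\mathcal O\big(nL^2\Delta\,\delta^{-1}\epsilon^{-3}(2\beta-1)^{-2}\big)$.*

*Proof.* Here $R\ge10^{10}\sqrt nL/\epsilon\ge\ln(L/\epsilon)$, so Section 4.1 applies to every iteration. With $V_k$ as in the previous proof, Lemma 6 and both parts of Lemma 5 give
$$\mathbb E(V_k-V_{k+1})\ge\tfrac3{20}\,\mathbb P\big(\mu_\delta(X^k)>\epsilon\big)-10^{-3}.$$
Sum over $k<K$, and use $V_K\ge0$ and $V_0/K\le5\cdot10^{-4}$. This yields
$$\frac1K\sum_{k<K}\mathbb P\big(\mu_\delta(X^k)>\epsilon\big)\le\tfrac{20}3\big(5\cdot10^{-4}+10^{-3}\big)=0.01.$$
The expected number of calls is at most $54Kq_0/(2\beta-1)^2$. ∎

Theorem 3 needs only polynomial resolution. The answers may be arbitrary whenever the two values differ by less than $\vartheta_*=c\,\delta\epsilon^4/(\sqrt nL^3)$, where $c>0$ is an absolute constant.

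This also covers the low-noise regime of the model in [6]. There, an answer is correct with probability $\Lambda(|f(y')-f(y)|/\vartheta)$, for an increasing link $\Lambda$ and a temperature $\vartheta$. If $\vartheta\le\vartheta_*$, Theorem 3 applies with $\beta=\Lambda(1)$. It replaces the factor $n^2$ of [6] by $n$, with no other knowledge of the link. Some restriction on $\vartheta$ is necessary, in view of the high-dimensional lower bound $\Omega(n^2\vartheta^2\delta^{-2}\epsilon^{-2})$ proved in [6].

A standard information argument shows that the factor $n/(2\beta-1)^2$ cannot be improved.

**Proposition 1.** *Let $\epsilon\le L/2$ and $\Delta\ge10L\delta$, and let each answer be reversed independently with probability $1-\beta$. Suppose that a method makes at most $N$ calls and returns a $(\delta,\epsilon)$-stationary point with probability at least $2/3$, on every $L$-Lipschitz function with initial gap at most $\Delta$. Then $N\ge(2n/3-1)/(2\beta-1)^2$.*

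*Proof.* Let $\mathcal Z$ be a maximal subset of $B(x^0,10\delta)$ whose points are more than $5\delta$ apart. Comparing volumes gives $|\mathcal Z|\ge2^n$. Take $f(x)=L\|x-z\|$, with $z$ uniform in $\mathcal Z$.

If $\|x-z\|>2\delta$, all gradients on $B(x,\delta)$ make an angle of at most $30^\circ$ with $x-z$. Then $\mu_\delta(x)\ge\sqrt3L/2>\epsilon$. A stationary point therefore identifies $z$.

Each answer passes through a binary symmetric channel, whose capacity is at most $(2\beta-1)^2$ bits, with or without feedback. Fano's inequality [9] gives $N(2\beta-1)^2\ge2n/3-1$. ∎

Finally, as in [12], the stopping time bound yields a $\liminf$-type optimality condition.

**Theorem 4.** *Let Assumptions 1 and 2 hold. For every admissible $\epsilon$, the iterates of Algorithm 1 satisfy $\liminf_{k\to\infty}\mu_\delta(X^k)\le\epsilon$ almost surely. With exact comparisons, $\liminf_{k\to\infty}\mu_\delta(X^k)=0$ almost surely.*

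*Proof.* Theorem 1 allows any $u_0\ge u_{\min}$. It thus applies, conditionally on $\mathcal F_j$, to the process of Theorem 2 started at iteration $j$. Almost surely, for every $j$, some $k\ge j$ satisfies $\mu_\delta(X^k)\le\epsilon$. With exact comparisons, apply this to $\epsilon=L/i$ for $i=1,2,\dots$. ∎

## Discussion

On Lipschitz functions, the order of the function values is enough to reach Goldstein stationarity at the rate that [18] obtains from the values themselves. This remains true when each comparison is only somewhat more likely to be right than wrong. With exact comparisons, ODDS is unaffected by strictly increasing transformations of the objective. Theorem 2 then holds simultaneously for every such transformation that satisfies Assumption 1.

The results have three limitations. The constants in the proofs are very large, so the bounds say little about practical performance. The radius $\delta$ is fixed in advance, whereas [2, 22] obtain Clarke stationarity in the limit. Finally, Proposition 1 establishes optimality only in $n$ and $\beta$, and no optimality is claimed for the joint dependence on $n$, $\delta$ and $\epsilon$. That dependence is listed as open in [30] even for exact function values.

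## References

[1] N. Alon and R. Yuster. The 123 theorem and its extensions. *J. Combin. Theory Ser. A*, 72, 1995.

[2] C. Audet and J. E. Dennis, Jr. Mesh adaptive direct search algorithms for constrained optimization. *SIAM J. Optim.*, 17, 2006.

[3] E. H. Bergou, E. Gorbunov, and P. Richtárik. Stochastic three points method for unconstrained smooth minimization. *SIAM J. Optim.*, 30, 2020.

[4] J. Blanchet, C. Cartis, M. Menickelly, and K. Scheinberg. Convergence rate analysis of a stochastic trust-region method via supermartingales. *INFORMS J. Optim.*, 1, 2019.

[5] S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[6] E. M. Chayti, T. El Bakkali, and O. Saadi. Nonsmooth nonconvex optimization from noisy comparisons: Unbiased gap estimation and the price of preference feedback. arXiv:2602.05622, 2026.

[7] Q. Chen, K. Scheinberg, and Z. Xiong. First-order information from noisy comparison oracles. arXiv:2611.29941, 2026.

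[8] F. H. Clarke. *Optimization and Nonsmooth Analysis*. Wiley, 1983.

[9] T. M. Cover and J. A. Thomas. *Elements of Information Theory*. Wiley, second edition, 2006.

[10] A. Cutkosky, H. Mehta, and F. Orabona. Optimal stochastic non-smooth non-convex optimization through online-to-non-convex conversion. *ICML*, 2023.

[11] Y. Ding and Y. Yuan. Exponential deterministic query complexity of Goldstein stationarity. arXiv:2609.38082, 2026.

[12] K. J. Dzahini. Expected complexity analysis of stochastic direct-search. *Comput. Optim. Appl.*, 81, 2022. Preprint, 2020.

[13] K. J. Dzahini, F. Rinaldi, C. W. Royer, and D. Zeffiro. Direct-search methods in the year 2025: Theoretical guarantees and algorithmic paradigms. arXiv:2403.05322.

[14] U. Feige, P. Raghavan, D. Peleg, and E. Upfal. Computing with noisy information. *SIAM J. Comput.*, 23, 1994.

[15] A. A. Goldstein. Optimization of Lipschitz continuous functions. *Math. Program.*, 13, 1977.

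[16] S. Gratton, C. W. Royer, L. N. Vicente, and Z. Zhang. Direct search based on probabilistic descent. *SIAM J. Optim.*, 25, 2015.

[17] G. Kornowski. The exponential price of determinism in nonsmooth nonconvex optimization. arXiv:2609.23837, 2026.

[18] G. Kornowski and O. Shamir. An algorithm with optimal dimension-dependence for zero-order nonsmooth nonconvex stochastic optimization. *J. Mach. Learn. Res.*, 25, 2024.

[19] T. Lin, Z. Zheng, and M. I. Jordan. Gradient-free methods for deterministic and stochastic nonsmooth nonconvex optimization. *NeurIPS*, 2022.

[20] E. J. McShane. Extension of range of functions. *Bull. Amer. Math. Soc.*, 40, 1934.

[21] Yu. Nesterov and V. Spokoiny. Random gradient-free minimization of convex functions. *Found. Comput. Math.*, 17, 2017.

[22] A. Palmieri, F. Rinaldi, and S. Shashaani. Extrapolation-based direct search for nonsmooth stochastic zeroth-order optimization. arXiv:2607.29408, 2026.

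[23] C.-H. Rhee and P. W. Glynn. Unbiased estimation with square root convergence for SDE models. *Oper. Res.*, 63, 2015.

[24] A. Saha, T. Koren, and Y. Mansour. Dueling convex optimization. *ICML*, 2021.

[25] K. Scheinberg and Z. Xiong. Function-free optimization via comparison oracles. arXiv:2604.26867, 2026.

[26] F. J. Solis and R. J.-B. Wets. Minimization by random search techniques. *Math. Oper. Res.*, 6, 1981.

[27] M. W. Trosset. I know it when I see it: Toward a definition of direct search methods. *SIAG/OPT Views-and-News*, 9, 1997.

[28] L. N. Vicente. Worst case complexity of direct search. *EURO J. Comput. Optim.*, 1, 2013.

[29] H. Wang, C. Zhang, X. Tao, Y. Zhang, and T. Li. Finding stationary points by comparisons. arXiv:2606.27082, 2026.

[30] Y. Xia and X.-T. Yuan. On global joint lower bounds in zeroth-order nonconvex optimization. arXiv:2610.19652, 2026.

[31] J. Zhang, H. Lin, S. Jegelka, S. Sra, and A. Jadbabaie. Complexity of finding stationary points of nonconvex nonsmooth functions. *ICML*, 2020.

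[32] Q. Zhang and A. Cutkosky. Random scaling and momentum for non-smooth non-convex optimization. *ICML*, 2024.

[33] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.
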